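# Failure of Asymptotic Completeness for Three Particles in a Constant Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that asymptotic completeness can fail for three charged particles in a constant magnetic field when two of them form a neutral pair. The potentials decay like $|x|^{-\mu}$, with any prescribed $\mu<1$. This includes the range $\mu>\sqrt3-1$, where completeness holds in the absence of the field or of neutral subsystems. The pair is captured at a conical crossing of two of its energy bands and escapes along a logarithmic spiral, so it has no asymptotic velocity. The examples include Coulomb systems perturbed by an arbitrarily weak long-range potential.

## Section 0. Introduction

A many-particle system is *asymptotically complete* if every state orthogonal to the bound states breaks up, as $t\to\infty$, into stable clusters that move independently. The distribution of each $x_j/t$ then has a limit. We call a smooth real potential *of class $\mu$* if

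$$|\partial^\alpha V(x)|\le C_\alpha\langle x\rangle^{-\mu-|\alpha|}\quad\text{for all }\alpha ,$$

and we write $F(\cdot)$ for the spectral projection onto the indicated set.

Without external fields, completeness holds for $\mu>1$ [SS, Gr] and for $\mu>\sqrt3-1$ [Der]. Yafaev [Ya] found three-body counterexamples with $\mu<1/2$. Gérard and Łaba extended both positive results to a constant magnetic field, provided that no proper subsystem is neutral [GL1, GL2].

Neutral subsystems are the main difficulty of the magnetic problem, because they can cross the field lines. For three charged particles, Gérard and Łaba proved a Mourre estimate for general long-range potentials, and completeness for short-range and Coulomb potentials, under regularity assumptions on the two-body eigenvalues [GL3]. See also the monograph [GL4], and [Ad] for systems containing uncharged particles. These works leave open whether long-range completeness survives the presence of a neutral cluster, for $\mu>\sqrt3-1$ or at least for $\mu$ close to $1$. We show that it does not, for any $\mu<1$.

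The transverse kinetic energy of a neutral pair is an eigenvalue $\lambda(k)$ of an operator that depends on its pseudomomentum $k\in\mathbb R^2$. Where two eigenvalues cross, it can behave like $E+c|k|$, and the pair then moves like a massless particle. A force of size $t^{-1-\mu}$ changes $k$ by only $O(t^{-\mu})$ after time $t$. Near the vertex of the cone this is enough to turn the velocity $ck/|k|$ through a full circle, again and again.

The model is

$$i\partial_t\psi=H\psi, \tag{0.1a}$$

$$H=\sum_{j=1}^3\frac{(p_j-q_jA(x_j))^2}{2m_j}+\sum_{i<j}V_{ij}(x_i-x_j), \tag{0.1b}$$

with the free motion of the center of mass along the field removed. Here $x_j=(y_j,z_j)\in\mathbb R^2\times\mathbb R$, $A(x_j)=\frac B2(Jy_j,0)$, and $J$ is the counterclockwise rotation of $\mathbb R^2$ by $\pi/2$. Put

$$M=m_1+m_2,\qquad m=\frac{m_1m_2}{M},\qquad \nu=\frac{Mm_3}{M+m_3},\qquad \sigma=\frac{m_2-m_1}{M},\qquad b=q_1B,$$

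$$r=x_1-x_2=(r_\perp,r_\parallel),\qquad X=\frac{m_1y_1+m_2y_2}{M},\qquad z=\frac{m_1z_1+m_2z_2}{M}-z_3 .$$

When $q_1=-q_2$, the pseudomomentum of the pair is $K=p_{y_1}+p_{y_2}+\frac b2Jr_\perp$, and its two components commute. At $K=k$ the pair has the Hamiltonian

$$h(k)=h_0+\frac{|k|^2}{2M}-\frac bM\,k\cdot Jr_\perp,\qquad h_0=\frac1{2m}\Big(-\Delta_r+\frac{b^2\rho^2}{4}-\sigma bL\Big)+V_{12}(r), \tag{0.2}$$

where $r^1+ir^2=\omega=\rho e^{i\vartheta}$ is the complex coordinate of $r_\perp$ and $L=-i\partial_\vartheta$.

Our assumptions are the following.

(i) $B\ne0$, $q_1=-q_2\neq0$, $q_3\ne0$, and $V_{12}\in L^2+L^\infty$ is real.

(ii) $h_0$ has an isolated eigenvalue $E$ of multiplicity two, with orthonormal eigenfunctions $\varphi_1,\varphi_2$ such that

$$\langle\varphi_1,\omega\varphi_1\rangle=\langle\varphi_2,\omega\varphi_2\rangle=\langle\varphi_1,\omega\varphi_2\rangle=0,\qquad c:=\frac{|b|}{2M}\,|\langle\varphi_2,\omega\varphi_1\rangle|>0 .$$

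(iii) For $j=1,2$ we have $V_{j3}=V_j^L+V_j^S$, where $V_j^L$ is of class $\mu$ and $V_j^S\in L^2$ is real with compact support. We write $V=V_1^L+V_2^L$.

The trapping potential is explicit. For $0<\mu<1$ let

$$\beta=\frac{1+\mu}2,\qquad Y_0=\frac{(1,-\beta)}{1+\beta^2},\qquad W(Y)=\mu Y^1-\beta Y^2+2\beta^2(Y^1-Y_0^1)^2,$$

where superscripts on $Y$ denote components, and set

$$V_*(X,z)=\chi_1(z)\,\chi_2\Big(\frac{|X|}{cz}\Big)\,z^{-\mu}\,W\Big(e^{-\beta J\log z}\frac X{cz}\Big). \tag{0.3}$$

The cutoffs are smooth, with $\chi_1=0$ on $(-\infty,1]$, $\chi_1=1$ on $[2,\infty)$, $\chi_2=1$ on $[0,2]$ and $\chi_2=0$ on $[3,\infty)$. Then $V_*$ is of class $\mu$.

We use a wide notion of scattering state, so that the result does not depend on a choice of long-range modifier. Call $\psi'$ a *channel state* if $e^{-itH}\psi'-U(t)\phi\to0$ as $t\to\infty$, for some vector $\phi$ and some uniformly bounded family $U(t)$ such that either

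- (A) every $U(t)$ commutes with the spectral projections of $K$, or
- (B) $F(|r|\le R)U(t)\phi\to0$ for every $R$.

Condition (A) holds for the cluster dynamics of the decomposition $(12)(3)$, with any modifier that commutes with $K$. Condition (B) holds for every channel that separates particles 1 and 2. Completeness therefore requires that the eigenvectors and the channel states span a dense subspace.

**Theorem.** *Let $0<\mu<1$ and assume (i)–(iii). There is $\varepsilon_0>0$, depending only on $\mu$ and $c$, with the following property. Suppose that for some $\kappa>0$*

$$\limsup_{|x|\to\infty}\,|x|^{1+\mu}\,|\nabla(V-\kappa V_*)(x)|<\kappa\varepsilon_0 . \tag{0.4}$$

*Then $H$ has an infinite-dimensional reducing subspace $\mathcal N$ such that, for $\psi\in\mathcal N$ and $\psi(t)=e^{-itH}\psi$,*

$$\lim_{R\to\infty}\limsup_{t\to\infty}\|F(|r|\ge R)\psi(t)\|=0, \tag{0.5a}$$

$$\lim_{t\to\infty}\|F(|K|\ge2\kappa c^{-1}t^{-\mu})\psi(t)\|=0, \tag{0.5b}$$

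$$\lim_{t\to\infty}\Big\|F\Big(\Big|\frac zt-1\Big|>\frac13\ \text{ or }\ \Big|\frac X{ct}-e^{\beta J\log t}Y_0\Big|>\frac13\Big)\psi(t)\Big\|=0. \tag{0.5c}$$

*The subspace $\mathcal N$ is orthogonal to all eigenvectors and all channel states. For $0\ne\psi\in\mathcal N$, the distribution of $y_1/t$ in the state $\psi(t)$ has no limit.*

Assumption (ii) is verified in Section 4, which gives the following examples.

**Corollary.** *Let $0<\mu<1$, $q_1=-q_2\ne0$ and $q_3\neq0$.*

*(a) For all masses and every $B\ne0$, there are $V_{12}\in C_0^\infty$ and $V_{13}$ of class $\mu$ such that, with $V_{23}=0$, the system is not asymptotically complete.*

*(b) There is $\sigma_0>0$ such that, if $0<|\sigma|<\sigma_0$, the following holds for a suitable $B\neq 0$. The Coulomb system $V_{ij}=q_iq_j/|x|$, with $\kappa V_*$ added to $V_{13}$, is not asymptotically complete for any $\kappa>0$.*

Adding non-interacting particles gives examples with any number $N\ge3$ of particles. The potential $V_*$ is not radial. We prove nothing about $\mu\ge1$, and there is no conflict with the completeness theorems of [GL3].

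The proof uses a propagation observable in the sense of [SS]. We construct a bounded family $\Phi(t)$ whose Heisenberg derivative satisfies

$$D_H\Phi:=\partial_t\Phi+i[H,\Phi]\ge-Ct^{-1-\epsilon},\qquad \epsilon=\min(\mu,1-\mu). \tag{0.6}$$

The observable lives in the shell $|k|\sim t^{-\mu}$. There the dispersion relation is smooth, and each $k$-derivative costs a factor $t^\mu$. Observables localized in dyadic shells around the vertex of a cone were used for $|p|+V$ in [Sof]; our shell shrinks with time. Since $|X|\sim t$, the effective Planck constant is

$$\hbar=t^{\mu-1},$$

and quantum corrections of size $\hbar/t$ are integrable precisely when $\mu<1$.

In the variables $X/t$ and $t^\mu k$, the classical motion contracts phase space volume. We choose $V_*$ so that it has an attracting periodic orbit with $k\neq0$, and $\Phi(t)$ quantizes a trapping region around this orbit. The link between attractors of a rescaled flow and scattering channels is familiar from potentials of order zero [HS, HMV]. Stabilization by a rotating force also underlies the Trojan wave packets of [BKE]. Transitions to the lower band are removed by the first corrector of adiabatic theory, as in [PST].

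## Section 1. Propagation Estimates

In this section we construct $\Phi(t)$ and prove (0.6). We use four auxiliary lemmas, which are proved independently in Section 2.

Let $w=(X,z)$, with dual variable $\xi=(k,\zeta)$. Lemmas 2.1–2.3 compare $H$ with the two-band operator

$$\mathbf h=\Lambda(k)+E_3+\frac{\zeta^2}{2\nu}+V(w)\qquad\text{on }L^2(\mathbb R^3_w;\mathbb C^2). \tag{1.1}$$

Here $E_3$ is a constant and $\Lambda(k)$ is a smooth Hermitian matrix. Its eigenvalues are $\lambda_\pm(k)=E\pm c|k|+O(|k|^2)$, and $\Pi(k)$ denotes the eigenprojection of $\lambda_+$. The comparison is made by a bounded map $\mathcal I$ such that

$$\|(H\mathcal I-\mathcal I\mathbf h)f\|\le C\|\langle w\rangle^{-1-\mu}f\| . \tag{1.2}$$

### The classical flow

The derivative along the classical motion in the upper band is

$$\mathcal D=\partial_t+\nabla\lambda_+(k)\cdot\nabla_X+\frac\zeta\nu\,\partial_z-\nabla V(w)\cdot\nabla_\xi .$$

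With $e_1=(1,0)$, introduce

$$Y=e^{-\beta J\log t}\frac X{ct},\qquad \eta=\frac c\kappa\,t^\mu e^{-\beta J\log t}k,\qquad u=\frac zt,\qquad v=\frac\zeta\nu,$$

$$\Xi=(Y-Y_0,\ \eta-e_1,\ u-1)\in\mathbb R^5 .$$

**Proposition A (The trapping region).** *There are a positive definite quadratic form $Q$ on $\mathbb R^5$ and constants $\delta>0$, $\varepsilon_0\in(0,1/4)$, depending only on $\mu$ and $c$, with the following properties. First, $Q(\Xi)\le\delta^2$ implies $|\Xi|\le1/4$. Second, if (0.4) holds, there are $T,c_0>0$ such that*

$$-t\,\mathcal D\,Q(\Xi)\ge c_0\qquad\text{for }\ \delta^2/2\le Q(\Xi)\le\delta^2,\quad |v-1|\le\varepsilon_0,\quad t\ge T. \tag{1.3}$$

*Proof.* Let $|\Xi|\le1/4$. Then $|X|/(cz)=|Y|/u<2$ and $z\ge 3t/4$, so the cutoffs in (0.3) equal $1$ for large $t$. By (2.3), $\nabla\lambda_+=ck/|k|+O(t^{-\mu})$. Using (0.4), we find for large $t$

$$\begin{aligned}
t\mathcal DY&=\frac\eta{|\eta|}-(1+\beta J)Y+O(t^{-\mu}),\\
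t\mathcal D\eta&=(\mu-\beta J)\eta-u^{-1-\mu}e^{\beta J\log u}\,(\nabla W)\big(e^{-\beta J\log u}Y/u\big)+O(\varepsilon_0),\\
t\mathcal Du&=(1-u)+(v-1).
\end{aligned} \tag{1.4}$$

The term $O(\varepsilon_0)$ has norm at most $2c\varepsilon_0$. Thus for $|v-1|\le\varepsilon_0$,

$$t\mathcal D\Xi=G(\Xi)+O(\varepsilon_0)+O(t^{-\mu}),$$

where $G$ is a smooth vector field that depends only on $\mu$. The definitions of $Y_0$ and $W$ give

$$(1+\beta J)Y_0=e_1,\qquad \nabla W(Y_0)=(\mu-\beta J)e_1 ,$$

so $G(0)=0$.

The matrix $G'(0)$ is block triangular. Its $u$-block is $-1$, and its $(Y,\eta)$-block is

$$\begin{pmatrix}-1&\beta&0&0\\-\beta&-1&0&1\\-4\beta^2&0&\mu&\beta\\0&0&-\beta&\mu\end{pmatrix}.$$

The characteristic polynomial of this block is

$$\big((s+1)^2+\beta^2\big)\big((s-\mu)^2+\beta^2\big)-4\beta^4=\Big(s+\frac{1-\mu}2\Big)^4 . \tag{1.5}$$

To check (1.5), put $x=s+(1-\mu)/2$. The product on the left becomes $((x+\beta)^2+\beta^2)((x-\beta)^2+\beta^2)=x^4+4\beta^4$.

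Since $\mu<1$, all eigenvalues of $G'(0)$ are negative. Define

$$Q(\Xi)=\int_0^\infty|e^{sG'(0)}\Xi|^2\,ds .$$

Then $\nabla Q(\Xi)\cdot G'(0)\Xi=-|\Xi|^2$. Choose $\delta$ so small that $|\Xi|\le1/4$ and $\nabla Q\cdot G\le-|\Xi|^2/2$ on $\{Q\le\delta^2\}$. On the compact set $\{\delta^2/2\le Q\le\delta^2\}$ the function $|\Xi|^2$ is bounded below by a positive constant. Taking $\varepsilon_0$ small, and then $T$ large, gives (1.3). ∎

### The observable

Let $\mathcal S^n$ be the class of smooth $2\times2$ matrix functions of $(t,w,\xi)$, $t\ge T$, that satisfy

$$|\partial_t^j\partial_w^\alpha\partial_\xi^\gamma p|\le C_{j\alpha\gamma}\,t^{\,n-j-|\alpha|+\mu|\gamma|}. \tag{1.6}$$

Let $\mathcal S^n_c$ consist of those supported in

$$\mathcal K_t=\{Q(\Xi)\le\delta^2,\ |v-1|\le\varepsilon_0\}.$$

On $\mathcal K_t$ we have $|w|\sim t$ and $|k|\sim t^{-\mu}$. We increase $T$ so that (2.3) applies there. On this set $\Xi$, $\Pi$ and $\nabla\lambda_+$ satisfy (1.6) with $n=0$, while $(\lambda_+-\lambda_-)^{-1}$ does so with $n=\mu$, and $\nabla V$ with $n=-1-\mu$. We write $\operatorname{Op}$ for Weyl quantization in $(w,\xi)$.

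Choose real functions $g\in C_0^\infty((\delta^2/2,\delta^2))$ with $\int g^2=1$, and $\chi_0\in C_0^\infty((1-\varepsilon_0,1+\varepsilon_0))$ with $\chi_0(1)=1$. Put

$$\theta(x)=\int_x^\infty g^2,\qquad f_0=\theta(Q(\Xi))\,\chi_0(v)^2,\qquad p_0=f_0\Pi\in\mathcal S_c^0 .$$

**Theorem 1.1.** *There is a Hermitian $p_1\in\mathcal S_c^{\mu-1}$ such that*

$$\Phi_0(t)=\operatorname{Op}(p_0+p_1),\qquad \Phi(t)=\mathcal I\,\Phi_0(t)\,\mathcal I^*$$

*are uniformly bounded and self-adjoint, and $\Phi$ satisfies (0.6) for $t\ge T$.*

The main step is the corresponding estimate for $\mathbf h$.

**Proposition B (The two-band estimate).** *One can choose $p_1$ so that*

$$\partial_t\Phi_0+i[\mathbf h,\Phi_0]\ge-Ct^{-1-\epsilon}.$$

*Proof.* For $p\in\mathcal S_c^n$ define

$$\mathfrak Dp=\partial_tp+\frac12\sum_{j=1}^2\big(\partial_{k_j}\Lambda\,\partial_{X_j}p+\partial_{X_j}p\,\partial_{k_j}\Lambda\big)+v\,\partial_zp-\nabla V\cdot\nabla_\xi p\ \in\ \mathcal S_c^{n-1}.$$

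Lemma 2.4(d) gives, in operator norm,

$$\partial_t\operatorname{Op}(p)+i[\mathbf h,\operatorname{Op}(p)]=\operatorname{Op}\big(i[\Lambda,p]+\mathfrak Dp\big)+O(t^{n+\mu-2}). \tag{1.7}$$

We have $[\Lambda,p_0]=0$. With $\Pi'=1-\Pi$, we also have

$$\Pi(\partial\Lambda)\Pi=(\partial\lambda_+)\Pi,\qquad \Pi(\partial\Pi)\Pi=\Pi'(\partial\Pi)\Pi'=0 .$$

Therefore $\Pi(\mathfrak Dp_0)\Pi=(\mathcal Df_0)\Pi$ and $\Pi'(\mathfrak Dp_0)\Pi'=0$. In other words,

$$\mathfrak Dp_0=(\mathcal Df_0)\Pi+q+q^*,\qquad q=\Pi(\mathfrak Dp_0)\Pi'\in\mathcal S_c^{-1}.$$

Set

$$p_1=\frac{i(q-q^*)}{\lambda_+-\lambda_-}\in\mathcal S_c^{\mu-1}.$$

This symbol is Hermitian. Since $[\Lambda,q]=(\lambda_+-\lambda_-)q$, it satisfies $i[\Lambda,p_1]=-q-q^*$. Moreover $\mathfrak Dp_1\in\mathcal S_c^{\mu-2}$. Applying (1.7) to $p_0$ and to $p_1$, we obtain

$$\partial_t\Phi_0+i[\mathbf h,\Phi_0]=\operatorname{Op}\big((\mathcal Df_0)\Pi\big)+O(t^{\mu-2}). \tag{1.8}$$

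Next,

$$\mathcal Df_0=\frac{a^2}t-\frac1\nu\,\theta(Q)\,(\chi_0^2)'(v)\,\partial_zV,\qquad a=g(Q)\,\chi_0(v)\,(-t\mathcal DQ)^{1/2}. \tag{1.9}$$

By (1.3), $a$ is real and belongs to $\mathcal S_c^0$. The last term in the formula for $\mathcal Df_0$ belongs to $\mathcal S_c^{-1-\mu}$. By Lemma 2.4(b), $\operatorname{Op}(a^2\Pi)=\operatorname{Op}(a\Pi)^2+O(t^{\mu-1})$. Hence

$$\partial_t\Phi_0+i[\mathbf h,\Phi_0]=t^{-1}\operatorname{Op}(a\Pi)^2+O(t^{\mu-2})+O(t^{-1-\mu}),$$

and the first term on the right is nonnegative. ∎

*Proof of Theorem 1.1.* Boundedness follows from Lemma 2.4(a). Let $\mathcal R=H\mathcal I-\mathcal I\mathbf h$. The symbol of $\Phi_0$ is supported in $|w|\ge3t/4$, so Lemma 2.4(b) gives

$$\|F(|w|\le t/2)\Phi_0(t)\|=O(t^{-\infty}).$$

By (1.2), it follows that $\|\mathcal R\Phi_0(t)\|=O(t^{-1-\mu})$.

The operator $\Phi_0(t)$ has a Schwartz kernel. Hence $\Phi(t)$ maps into $D(H)$, and $H\Phi(t)$ is bounded. We may therefore compute

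$$D_H\Phi=\mathcal I\big(\partial_t\Phi_0+i[\mathbf h,\Phi_0]\big)\mathcal I^*+i\big(\mathcal R\Phi_0\mathcal I^*-\mathcal I(\mathcal R\Phi_0)^*\big).$$

Proposition B now gives (0.6). ∎

## Section 2. Auxiliary Identities and Estimates

We first separate the pseudomomentum, as in [AHS]. Let $\mathfrak h=L^2(\mathbb R^3_r\times\mathbb R^2_{y_3})$, and let $H_3$ be the Landau Hamiltonian of particle 3 on $L^2(\mathbb R^2_{y_3})$. The potentials $V_{ij}$ are infinitesimally bounded relative to the kinetic energy, by the diamagnetic inequality.

**Lemma 2.1.** *Conjugation by $\exp(\frac{ib}2X\cdot Jr_\perp)$ leaves all positions unchanged, takes $K$ to $k=-i\nabla_X$, and takes $H$ to*

$$H=h(k)+H_3+\frac{\zeta^2}{2\nu}+\sum_{j=1}^2V_{j3}(w+d_j)\qquad\text{on }L^2(\mathbb R_w^3;\mathfrak h), \tag{2.1}$$

*where $d_1=\frac{m_2}Mr-(y_3,0)$ and $d_2=-\frac{m_1}Mr-(y_3,0)$.*

*Proof.* Let $p_\perp=-i\nabla_{r_\perp}$. The conjugation sends $k$ to $k-\frac b2Jr_\perp$ and $p_\perp$ to $p_\perp+\frac b2JX$. So $K=k+\frac b2Jr_\perp$ goes to $k$. The transverse kinetic momenta of particles 1 and 2 go to

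$$\frac{m_1}Mk+p_\perp-\frac b2Jr_\perp\qquad\text{and}\qquad\frac{m_2}Mk-p_\perp-\frac b2Jr_\perp .$$

Squaring, and adding the longitudinal kinetic energy, gives (0.2) and (2.1). Finally, $x_j-x_3=w+d_j$. ∎

From now on we work in the representation (2.1).

The oscillator $|p_\perp|^2+b^2\rho^2/4$ commutes with $L$ and dominates $|bL|$. Since $|\sigma|<1$, the operator $h_0$ has the domain of $-\Delta_r+\rho^2$, and

$$h_0-V_{12}\ge\frac{1-|\sigma|}{2m}\Big(-\Delta_r+\frac{b^2\rho^2}4\Big). \tag{2.2}$$

In particular $r_\perp$ and $\nabla_r$ are infinitesimally bounded relative to $h_0$.

**Lemma 2.2.** *For $|k|$ small there are orthonormal vectors $u_1(k),u_2(k)$ and a smooth Hermitian matrix $\Lambda(k)$ such that $h(k)u_j=\sum_i\Lambda_{ij}u_i$. For some $a_0>0$, the maps $k\mapsto e^{a_0\langle r\rangle}u_j(k)\in L^2$ are smooth. For small $k\ne0$,*

$$\begin{gathered}\lambda_\pm=E\pm c|k|+O(|k|^2),\qquad \nabla\lambda_+=c\frac k{|k|}+O(|k|),\\ |\partial^\alpha\Pi|+|\partial^\alpha\nabla\lambda_+|+|k|\,|\partial^\alpha(\lambda_+-\lambda_-)^{-1}|\le C_\alpha|k|^{-|\alpha|}.\end{gathered} \tag{2.3}$$

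*Proof.* The operators $e^{a\langle r\rangle}h(k)e^{-a\langle r\rangle}$ form an analytic family of type (A) in $(a,k)$. Let $P(k)$ be the rank two Riesz projection of $h(k)$ near $E$. By the Combes–Thomas argument [CT; RS, Section XIII.11], $e^{a_0\langle r\rangle}\varphi_j\in L^2$ and $e^{a_0\langle r\rangle}P(k)e^{-a_0\langle r\rangle}$ is bounded and analytic in $k$, for small $a_0$ and $k$. Orthonormalize $P(k)\varphi_1,P(k)\varphi_2$ to get $u_1,u_2$, and set $\Lambda_{ij}=\langle u_i,h(k)u_j\rangle$.

We have $\Lambda(0)=E$, and the linear part of $\Lambda$ is the matrix $-\frac bM\langle\varphi_i,k\cdot Jr_\perp\,\varphi_j\rangle$. Since $k\cdot Jr_\perp=\operatorname{Re}((k_2+ik_1)\omega)$, assumption (ii) shows that this matrix has zero diagonal, and that its off-diagonal entries have modulus $c|k|$.

Put $\Lambda^0=\Lambda-\frac12\operatorname{tr}\Lambda$. Then $(\Lambda^0)^2=D(k)$ is a smooth scalar with $D=c^2|k|^2+O(|k|^3)$, and $\operatorname{tr}\Lambda=2E+O(|k|^2)$. The formulas

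$$\lambda_\pm=\tfrac12\operatorname{tr}\Lambda\pm\sqrt D,\qquad \Pi=\tfrac12\big(1+\Lambda^0/\sqrt D\big)$$

give (2.3). ∎

Fix $k_0>0$ such that Lemma 2.2 applies for $|k|\le3k_0$. Modify $\Lambda$ outside $|k|\le2k_0$ so that it is smooth and Hermitian on $\mathbb R^2$ and equals $E$ for large $k$.

Let $\chi\in C_0^\infty(\mathbb R^3_\xi)$ be real, supported in $|k|<2k_0$, and equal to $1$ on $\{|k|\le k_0,\ |\zeta/\nu-1|\le1/2\}$. Let $\varphi_3(y_3)$ be a normalized Gaussian ground state of $H_3$, with eigenvalue $E_3$. Define $\mathcal I$ as the Fourier multiplier

$$\mathcal I(\xi):\mathbb C^2\to\mathfrak h,\qquad \mathcal I(\xi)(f_1,f_2)=\chi(\xi)\sum_jf_j\,u_j(k)\otimes\varphi_3 .$$

**Lemma 2.3.** *The map $\mathcal I$ commutes with functions of $\xi$, satisfies $\mathcal I^*\mathcal I=\chi(\xi)^2$, and $\langle r\rangle\mathcal I$ is bounded. For bounded scalar Lipschitz functions $G(w)$,*

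$$\|G\mathcal I-\mathcal IG\|\le C\|\nabla G\|_\infty. \tag{2.4}$$

*Moreover, (1.2) holds for all Schwartz functions $f$.*

*Proof.* The first assertions follow from the definition and Lemma 2.2. In position space,

$$(\mathcal If)(w)=\int\check{\mathcal I}(w')f(w-w')\,dw' .$$

Let $d=(r,y_3)$. By Lemma 2.2, for all $N$ and $\alpha$,

$$\int\langle w'\rangle^N\,\big\|\langle d\rangle^N\partial^\alpha\check{\mathcal I}(w')\big\|\,dw'<\infty. \tag{2.5}$$

This gives (2.4).

By construction, $\mathcal I$ intertwines $h(k)+H_3+\zeta^2/2\nu$ with $\Lambda(k)+E_3+\zeta^2/2\nu$. Hence

$$H\mathcal I-\mathcal I\mathbf h=\sum_j\big(V_j^L(w+d_j)\mathcal I-\mathcal IV_j^L(w)\big)+\sum_jV_j^S(w+d_j)\mathcal I .$$

The mean value theorem and Peetre's inequality give

$$|V_j^L(w+d_j)-V_j^L(w-w')|\le C\langle w'+d_j\rangle^{2+\mu}\langle w-w'\rangle^{-1-\mu}.$$

By (2.5) and Minkowski's inequality, the first sum satisfies the bound in (1.2).

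For the second sum, recall that $V_j^S\in L^2$ has compact support and that $H^2(\mathbb R^3)\subset L^\infty$. For fixed $d$ and any $\phi\in H^2(\mathbb R^3_w)$, this gives

$$\|V_j^S(\cdot+d_j)\phi\|\le C\|\langle\cdot+d_j\rangle^{-2}\phi\|_{H^2}\le C\langle d\rangle^2\sum_{|\alpha|\le2}\|\langle w\rangle^{-2}\partial_w^\alpha\phi\|.$$

Take $\phi=\mathcal If$ and integrate the square over $d$. By (2.5), $\|V_j^S(w+d_j)\mathcal If\|\le C\|\langle w\rangle^{-2}f\|$. Since $1+\mu<2$, this proves (1.2). ∎

The last lemma concerns the symbol classes (1.6). We use the convention $\{p,p'\}=\partial_\xi p\cdot\partial_wp'-\partial_wp\cdot\partial_\xi p'$.

**Lemma 2.4.** *Let $p\in\mathcal S^n$, $p'\in\mathcal S^{n'}$ and $\hbar=t^{\mu-1}$.*

*(a) $\|\operatorname{Op}(p)\|=O(t^n)$.*

*(b) $\operatorname{Op}(p)\operatorname{Op}(p')=\operatorname{Op}\big(pp'+\frac1{2i}\{p,p'\}\big)+O(t^{n+n'}\hbar^2)$, and $\{p,p'\}\in\mathcal S^{n+n'+\mu-1}$. If the supports are disjoint, the product is $O(t^{-\infty})$.*

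*(c) For any points $(w_t,\xi_t)$ there are scalar unit vectors $\gamma_t\in L^2(\mathbb R^3)$ such that, for all $p\in\mathcal S^0$ and all unit vectors $e\in\mathbb C^2$,*

$$\|(\operatorname{Op}(p)-p(t,w_t,\xi_t))\,\gamma_te\|\le C_p\,\hbar^{1/2}.$$

*(d) Formula (1.7) holds for $p\in\mathcal S_c^n$.*

*Proof.* Under the change of variables $w=t\tilde w$, $\xi=t^{-\mu}\tilde\xi$, the symbols $t^{-n}p$ form a bounded set in the standard class $S(1)$, and $\operatorname{Op}$ becomes Weyl quantization with parameter $\hbar$. Parts (a) and (b) are then the $L^2$ boundedness and composition theorems [Zw, Chapter 4], applied to each matrix entry.

For (c), take the Gaussian coherent state of width $\hbar^{1/2}$ in the new variables, and expand $p$ to first order at its center.

For (d), the commutator with the quadratic term $\zeta^2/2\nu$ is exactly $\operatorname{Op}(v\,\partial_zp)$. Choose compactly supported cutoffs $\chi_3(t^\mu k)$ and $\chi_4(w/t)$ that equal $1$ near $\mathcal K_t$, with $\chi_4=0$ near the origin. Then $(\Lambda-E)\chi_3$ and $V\chi_4$ belong to $\mathcal S^{-\mu}$. By (b), their commutators with $\operatorname{Op}(p)$ give the remaining terms of (1.7), with error

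$$O(t^{n-\mu}\hbar^2)=O(t^{n+\mu-2}).$$

Finally, $\Lambda-E$ and $V$ are bounded, and the supports of $1-\chi_3$ and $1-\chi_4$ are disjoint from that of $p$. So the discarded parts contribute $O(t^{-\infty})$. ∎

## Section 3. The Spiral Channel

We now pass from the propagation estimate to exact solutions.

**Proposition 3.1.** *The limit*

$$\Phi^+=\operatorname*{s-lim}_{t\to\infty}e^{itH}\Phi(t)e^{-itH}$$

*exists, commutes with $e^{-isH}$ for all $s$, and is not zero.*

*Proof.* By Theorem 1.1, the bounded self-adjoint family

$$e^{itH}\Phi(t)e^{-itH}-C\epsilon^{-1}t^{-\epsilon}$$

is increasing. It therefore converges strongly, and

$$\Phi^+\ge e^{itH}\Phi(t)e^{-itH}-C\epsilon^{-1}t^{-\epsilon}. \tag{3.1}$$

Since $\|\partial_t\Phi\|=O(1/t)$, we have $\|\Phi(t+s)-\Phi(t)\|\to0$ for fixed $s$. This gives $e^{isH}\Phi^+e^{-isH}=\Phi^+$.

Let $(w_t,\xi_t)$ be the point where $\Xi=0$ and $v=1$, and write $\xi_t=(k_t,\nu)$. At this point $p_0=\Pi(k_t)$, and $\chi=1$ for large $t$. Choose a unit vector $e_t\in\operatorname{Ran}\Pi(k_t)$ and put $f_t=\gamma_te_t$. By Lemma 2.4(a) and (c),

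$$\|\Phi_0(t)f_t-f_t\|\to0,\qquad \|\chi(\xi)^2f_t-f_t\|\to0 .$$

Because $\mathcal I^*\mathcal I=\chi^2$, it follows that $\langle\mathcal If_t,\Phi(t)\mathcal If_t\rangle\to1$. Testing (3.1) on $e^{itH}\mathcal If_t$ for large $t$ shows that $\Phi^+\ne0$. ∎

### Proof of the Theorem

Let $\mathcal N$ be the closure of $\operatorname{Ran}\Phi^+$. It is nonzero and reduces $H$. It suffices to prove (0.5) for the dense set of vectors $\psi=\Phi^+\phi$. For these,

$$\psi(t)-\mathcal I\Phi_0(t)\mathcal I^*e^{-itH}\phi\to0. \tag{3.2}$$

Since $\langle r\rangle\mathcal I$ is bounded, (3.2) gives (0.5a).

On $\mathcal K_t$ we have $|k|\le\frac54\kappa c^{-1}t^{-\mu}$. Since $\mathcal I$ commutes with $k$, Lemma 2.4(b) gives (0.5b).

For (0.5c), choose a scalar symbol $G(t,w)\in\mathcal S^0$ that vanishes near $\mathcal K_t$ and equals $1$ where $|u-1|>1/3$ or $|Y-Y_0|>1/3$. By (2.4) and Lemma 2.4(b),

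$$G\mathcal I\Phi_0=\mathcal IG\Phi_0+O(1/t)=O(1/t).$$

Together with (3.2), this proves (0.5c).

By (0.5c), $\mathcal N$ contains no eigenvector of $H$. Since it reduces $H$, it is infinite-dimensional and orthogonal to all eigenvectors.

Let $\psi\in\mathcal N$, and let $\psi'$ be a channel state with comparison dynamics $U(t)\phi$. Then

$$\langle\psi,\psi'\rangle=\lim_{t\to\infty}\langle\psi(t),U(t)\phi\rangle .$$

In case (B) the limit is zero by (0.5a). In case (A), (0.5b) gives, for every $\varrho>0$,

$$|\langle\psi,\psi'\rangle|\le\|\psi\|\,\sup_t\|U(t)\|\,\|F(|K|\le\varrho)\phi\| .$$

The operator $K=-i\nabla_X$ has absolutely continuous joint spectrum, so the right side tends to zero as $\varrho\to0$. Thus $\psi\perp\psi'$ in both cases.

Finally, $y_1=X+\frac{m_2}Mr_\perp$. By (0.5a) and (0.5c), the distribution of $y_1/(ct)$ concentrates in the closed disc of radius $1/2$ about $e^{\beta J\log t}Y_0$. Along the times with $\beta\log t\in2\pi\mathbb N$ the center is $Y_0$. Along the times with $\beta\log t\in\pi+2\pi\mathbb N$ it is $-Y_0$. These two discs are disjoint, since $|Y_0|>1/\sqrt2$. Hence the distribution has no limit. ∎

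## Section 4. Conical Crossings

It remains to verify assumption (ii). In all the examples below, $V_{12}$ is relatively compact with respect to $h_0-V_{12}\ge0$. So the negative spectrum of $h_0$ is discrete.

**Proposition 4.1.** *For all $m_1,m_2>0$ and $b\ne0$, there is $V_{12}\in C_0^\infty(\mathbb R^3)$ for which (ii) holds.*

*Proof.* Let $g_0$ be a smooth radial bump function, on $\mathbb R^2$ or $\mathbb R^3$ as required, with small support and $0\le g_0\le1$. Assume that it equals $1$ only at the origin, where it has a nondegenerate maximum. Let $\tau$ be a large parameter.

*Unequal masses.* Assume $\gamma:=\sigma b>0$. If $\sigma b<0$, replace $\ell$ by $-\ell$ below and interchange $\varphi_1$ and $\varphi_2$. Note that $\gamma<|b|$. Take

$$2mV_{12}=-\tau g_0(\rho-\rho_0,r_\parallel),\qquad \frac1{2\gamma}\le\rho_0^2\le\frac2\gamma .$$

Let $T_\tau$ be $-\Delta+2mV_{12}$ acting on axially symmetric functions, and let $e$ be its lowest eigenvalue. In the sector $L=\ell$, the operator $2mh_0$ is the form sum $T_\tau+U_\ell$, where

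$$U_\ell(\rho)=\frac{\ell^2}{\rho^2}-\gamma\ell+\frac{b^2\rho^2}4\ \ge\ (|b|-\gamma)|\ell| .$$

Denote the bottom of its spectrum by $e_\ell$. We claim that, for fixed $\ell$ and uniformly in $\rho_0$,

$$e_\ell-e\to U_\ell(\rho_0)\qquad(\tau\to\infty). \tag{4.1}$$

Trial functions show that $e$ and $e_\ell$ are both $-\tau+o(\tau)$. So the expectation of $1-g_0$ in either ground state tends to zero, and both ground states concentrate on the circle $\rho=\rho_0$, $r_\parallel=0$.

Since $U_\ell\ge0$, evaluating $T_\tau+U_\ell$ on its own ground state gives $e_\ell\ge e+U_\ell(\rho_0)-o(1)$. For the opposite bound, multiply the ground state of $T_\tau$ by a fixed cutoff that equals $1$ near the circle and is supported away from the axis. By the localization formula and concentration, this raises its energy by $o(1)$. Using it as a trial function proves (4.1).

On the given range of $\rho_0$ we have

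$$U_\ell(\rho_0)-U_1(\rho_0)\ge\frac\gamma2\quad(\ell\ge2),\qquad U_\ell(\rho_0)-U_0(\rho_0)\ge\gamma\quad(\ell\le-1).$$

Also $e_\ell\ge e+(|b|-\gamma)|\ell|$, which disposes of all but finitely many $\ell$. So for large $\tau$ the ground states of $h_0$ lie in the sectors $\ell=0,1$.

The difference $U_1(\rho_0)-U_0(\rho_0)=\rho_0^{-2}-\gamma$ has opposite signs at the two ends of the range. By (4.1) and continuity, $e_0=e_1<0$ for some $\rho_0$. In each sector the ground state is simple, with a positive profile $f_\ell(\rho,r_\parallel)$. Take $\varphi_1=f_0$ and $\varphi_2=f_1e^{i\vartheta}$. Then

$$\langle\varphi_2,\omega\varphi_1\rangle=\int\rho f_0f_1\,dr>0 ,$$

and the other three matrix elements in (ii) vanish by angular momentum conservation.

*Equal masses.* Now $\sigma=0$, and $h_0$ is a real Schrödinger operator. We use a doublet of a system with threefold symmetry, as in the Jahn–Teller effect. Let $\alpha=e^{2\pi i/3}$, and let $a_j$, $j=0,1,2$, be the points with $\omega=\alpha^j$ and $r_\parallel=0$. Take

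$$2mV_{12}=-\tau\sum_jg_0(r-a_j).$$

By the harmonic approximation [Si, Theorem 1.1], the $n$-th eigenvalue of $-\Delta+2mV_{12}+\tau$ is $\sqrt\tau\,(s_n+o(1))$. Here $s_n$ is the $n$-th eigenvalue of the direct sum of the harmonic oscillators at the three wells, so $s_1=s_2=s_3<s_4$. Since $b^2\rho^2/4\ge0$, these are lower bounds for the eigenvalues of $2mh_0+\tau$.

Let $G_j$ be normalized, cut-off Gaussian ground states at $a_j$, obtained from each other by rotation. Put

$$G^{(n)}=3^{-1/2}\sum_j\alpha^{nj}G_j,\qquad n=0,\pm1 .$$

Rotation by $2\pi/3$ multiplies $G^{(n)}$ by $\alpha^n$, and the expectation of $2mh_0+\tau$ in $G^{(n)}$ is $\sqrt\tau\,(s_1+o(1))$. So each of the three symmetry sectors contains exactly one eigenvalue below $\sqrt\tau\,(s_1+s_4)/2$. Its normalized eigenfunction $\varphi^{(n)}$, with a suitable phase, satisfies $\|\varphi^{(n)}-G^{(n)}\|\to0$.

The ground state of $h_0$ is simple and positive, so it is $\varphi^{(0)}$. Complex conjugation interchanges the sectors $n=\pm1$. Hence $\varphi_1=\varphi^{(1)}$ and $\varphi_2=\overline{\varphi_1}$ span an eigenspace of dimension exactly two, with eigenvalue $E<0$. By symmetry, the first three matrix elements in (ii) vanish.

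For the fourth, let $\tilde\chi$ be a fixed cutoff that vanishes near $\operatorname{supp}V_{12}$ and equals $1$ outside a ball. The eigenvalue equation gives

$$\|\nabla(\tilde\chi\varphi_1)\|^2+\int\tilde\chi^2\Big(\frac{b^2\rho^2}4-2mE\Big)|\varphi_1|^2=\|\varphi_1\nabla\tilde\chi\|^2 .$$

So $\|\rho\varphi_1\|$ is bounded uniformly in $\tau$. Therefore

$$\langle\varphi_2,\omega\varphi_1\rangle=\int\omega\varphi_1^2\ \longrightarrow\ \frac13\sum_j\alpha^j\alpha^{2j}=1 ,$$

and (ii) holds for large $\tau$. ∎

**Proposition 4.2.** *Let $V_{12}=q_1q_2/|r|$. There is $\sigma_0>0$ such that, whenever $0<|\sigma|<\sigma_0$, assumption (ii) holds for some $b\ne0$.*

*Proof.* By scaling, we may take $m=1$ and $V_{12}=-1/|r|$. Then

$$h_0=h^{(b)}-\tfrac12\sigma bL,\qquad h^{(b)}=-\tfrac12\Delta-\frac1{|r|}+\frac{b^2\rho^2}8 .$$

Both $L$ and the parity in $r_\parallel$ are conserved. The hydrogen eigenfunctions $2s$, $2p_0$, $2p_{\pm1}$, with eigenvalue $-1/8$, lie in four different symmetry classes, and the eigenvalue is simple in each.

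The perturbation $b^2\rho^2/8$ is nonnegative, and hydrogen eigenfunctions decay exponentially. By the min-max principle, the corresponding eigenvalues $\mathcal E(b)$ of $h^{(b)}$ converge as $b\to0$, and so do the eigenfunctions $\phi_b$, in $L^2$. The identity

$$\big(\mathcal E(b)+\tfrac18\big)\langle\phi_0,\phi_b\rangle=\tfrac18b^2\langle\rho^2\phi_0,\phi_b\rangle$$

then gives

$$\mathcal E(b)=-\tfrac18+\tfrac18b^2\langle\phi_0,\rho^2\phi_0\rangle+o(b^2).$$

The values of $\langle\phi_0,\rho^2\phi_0\rangle$ are $28$ for $2s$, $12$ for $2p_0$, and $24$ for $2p_{\pm1}$.

In $h_0$, one of the levels $2p_{\pm1}$ is raised by $|\sigma b|/2$ and the other is lowered by the same amount. The raised level meets $2s$ exactly when

$$|\sigma|=\frac2{|b|}\big(\mathcal E_{2s}(b)-\mathcal E_{2p_1}(b)\big)=|b|\,(1+o(1)). \tag{4.2}$$

The middle expression is continuous for small $b\neq0$. So (4.2) has a solution $b$, with $|b|/|\sigma|\to1$, for every sufficiently small $\sigma\ne0$.

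No other level takes part in this crossing. The levels $1s$, $2p_0$ and the lowered $2p$ lie strictly below it. The remaining spectrum in the sectors $|\ell|\le1$ lies above $-1/18-|\sigma b|/2$. By (2.2), the spectrum in the sectors $|\ell|\ge2$ lies above $-1/(18(1-|\sigma|))$. Hence the eigenvalue has multiplicity exactly two.

Order the two eigenfunctions so that $\varphi_2$ has the larger value of $L$. The two values differ by one, so the first three matrix elements in (ii) vanish.

The function $\phi_b$ of type $2p_{\pm1}$ is the ground state of its sector. Consequently $b^2\|\rho\phi_b\|^2/8\le\mathcal E(b)+1/8$. Thus $\omega\phi_b$ and $\bar\omega\phi_b$ are bounded in $L^2$ and converge weakly, while the $2s$ function converges in norm. It follows that $\langle\varphi_2,\omega\varphi_1\rangle$ converges to the $2s$–$2p$ dipole matrix element of hydrogen. This is nonzero, since its radial factor has modulus $3\sqrt3$. ∎

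*Proof of the Corollary.* For (a), take $V_{12}$ from Proposition 4.1, $V_{13}=V_*$ and $V_{23}=0$. Then (0.4) holds with $\kappa=1$.

For (b), take $B$ from Proposition 4.2. Split each $q_jq_3/|x|$ into a compactly supported $L^2$ function and a smooth tail. The tails are of class $\mu$, and their gradients are $O(|x|^{-2})=o(|x|^{-1-\mu})$. So (iii) and (0.4) hold for every $\kappa>0$.

In both cases the Theorem applies. ∎
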